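# Strong-coupling expansion of the lattice φ⁴ model: analyticity of the false-vacuum decay rate and convergent resummation at every coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The false-vacuum decay rate of the lattice φ⁴ Hamiltonian is the imaginary part of the ground-state energy density, continued to negative quartic coupling. Series estimates of this rate assume that the continuation meets no singularity in the thermodynamic limit. We prove this assumption at every coupling and in every dimension. The energy density continues holomorphically across the whole negative axis, so no singularity separates the instanton and sliding regimes. An Euler transform of the strong-coupling series converges geometrically to the decay rate, however high the barrier. The rate is positive and strictly increasing in the coupling, and finite clusters give convergent upper and lower bounds on it.

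## 1. Introduction

A state trapped behind a potential barrier decays by tunnelling. For a high barrier, the rate is obtained by expanding around an instanton [1, 2]. For a barrier of moderate height there is no small parameter, and one resums a series for the energy and continues it to the unstable side.

For one quartic oscillator this procedure has a firm basis. The energy is analytic in the cut coupling plane [3], and the Bender–Wu formula for its imaginary part [4] was proved by Harrell and Simon [5].

For the many-body problem, Nishiyama [6] computed eleven orders of the strong-coupling series of the φ⁴ chain. He accelerated the series by Aitken's process and continued it to negative coupling. The data follow the instanton slope up to $1/|g|\approx3$ and show a change of regime near $|g|=1$. Suzuki [7] recently compared a Padé-resummed linked-cluster series with Borel-resummed weak-coupling theory. Both studies are numerical.

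Rigorous expansions treat the two ends of the coupling range. Del Vecchio, Fröhlich, Pizzo and Rossi [8] proved that the energy density of a chain with unbounded interactions is analytic in a small disc around the decoupled limit. The loop vertex expansion controls weak coupling [9]. A variational version of it crosses the cut at large coupling for the quartic matrix model, which has no spatial extent [10]. None of these results excludes singularities of the lattice model at intermediate negative coupling.

The aim of this paper is to cover the whole range. We study

$$
\mathcal H=\sum_x\Big(\tfrac12\pi_x^2+\tfrac12\phi_x^2+g\phi_x^4\Big)+\tfrac12\sum_{\langle xy\rangle}(\phi_x-\phi_y)^2 \tag{1}
$$

on $\mathbb Z^d$, with $[\phi_x,\pi_y]=i\delta_{xy}$. The model of [6] is $d=1$. We show that the decay rate exists in infinite volume and is real analytic at every coupling (Theorem 1). We then bound it by finite clusters (Theorem 2) and express it as a geometrically convergent series in the strong-coupling coefficients (Theorem 3).

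The idea is that tunnelling itself produces a small damping of the field, whatever the surroundings are. This damping leaves room to move past the cut. Section 2 gives the results and proofs, and Section 3 summarizes them.

## 2. Results and discussions

### 2.1. Strong-coupling expansion

Let $\Lambda$ be a finite graph of degree at most $2d$. Throughout, $A$ is a complex symmetric matrix on $\Lambda$ whose off-diagonal entries vanish except between neighbours. Real parts are taken entrywise, and matrix inequalities refer to quadratic forms. For real $A$, let $E(A)$ be the lowest eigenvalue of

$$
H(A)=\sum_x\big(\tfrac12\pi_x^2+\phi_x^4\big)+\tfrac12\,\phi\cdot A\phi .
$$

On a cube of side $L$ we use three versions of the form $\sum\phi_x^2+\sum(\phi_x-\phi_y)^2$:

- $A_L^{\rm P}$ is periodic, with $L\ge3$.
- $A_L^{\rm N}$ omits the bonds that leave the cube.
- $A_L^{\rm D}$ replaces each bond that leaves the cube from $x$ by $2\phi_x^2$.

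All three lie between $1$ and $1+4d$. Put $e_L^\#(\lambda)=L^{-d}E(\lambda A_L^\#)$. For $\lambda>0$ these have the usual thermodynamic limit $e_{\rm g}(\lambda)$, which does not depend on the boundary condition $\#$.

By rescaling, the energy density of (1) is $g^{1/3}e_{\rm g}(g^{-2/3})$. The linked-cluster expansion of [6] generates the series $e_{\rm g}=\sum_k a_k\lambda^k$. For $g>0$, the continuation $g\to{\rm e}^{i\pi}g$ defines the decay rate

$$
\Gamma(g)=g^{1/3}\,{\rm Im}\big[{\rm e}^{i\pi/3}\,e_{\rm g}({\rm e}^{-2\pi i/3}g^{-2/3})\big], \tag{2}
$$

provided the continuation exists. We define $\Gamma_L^\#$ in the same way from $e_L^\#$.

**Theorem 1.** *There is an open set $\mathcal D$, star-shaped about $0$ and containing the closed sector $\{|\arg\lambda|\le2\pi/3\}\cup\{0\}$, to which $e_{\rm g}$ and all $e_L^\#$ continue holomorphically. On compact subsets of $\mathcal D$, $e_L^\#\to e_{\rm g}$ uniformly. In particular, $\Gamma=\lim_L\Gamma_L^\#$ exists and is real analytic on $0<g<\infty$.*

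We deduce this from a statement about a time-sliced path integral. Let $U=\frac12\phi\cdot A\phi+\frac\gamma2\sum_x\phi_x^4$, and let $\Omega$ be the normalized Gaussian proportional to $\exp(-\sum_x\phi_x^2/2)$. For positive integers $n,T$ and ${\rm Re}\,\kappa>0$, set

$$
\mathcal Z(\kappa,A)=\Big\langle\Omega\Big|\,{\rm e}^{-U/n}\big({\rm e}^{-\sum_x\pi_x^2/(2\kappa n)}\,{\rm e}^{-U/n}\big)^{nT-1}\Big|\Omega\Big\rangle . \tag{3}
$$

Negative $g$ will correspond to $\kappa=-i$ and imaginary $A$.

**Proposition.** *Fix $R>0$, let $\gamma>0$ be sufficiently small, and put $m=R(\gamma/2)^{2/3}$. For all sufficiently small $\varepsilon>0$, we have $\mathcal Z(\kappa,A)\neq0$ whenever*

$$
|\kappa+i|<\tfrac12,\qquad{\rm Re}\,\kappa>10\varepsilon,\qquad\|A\|<m,\qquad{\rm Re}\,A>-\varepsilon. \tag{4}
$$

*The smallness conditions do not depend on $\Lambda$, $T$ or $n\ge n_0$, where $n_0$ is an absolute constant.*

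The important feature is that ${\rm Re}\,A$ may be negative. Taking $\gamma$ small only fixes the unit of time, while the arbitrary number $R$ sets the range of $\lambda$. We assume $m<1/4$ and $\gamma,\varepsilon<1$.

### 2.2. Langevin representation

On space-time points $p=(x,j)$ with $1\le j\le nT$, we use the bilinear pairing $(u,v)=n^{-1}\sum_pu_pv_p$ and the norm $\|u\|^2=(\bar u,u)$. Write $(\partial\phi)_{x,j}=n(\phi_{x,j+1}-\phi_{x,j})$. Functions of $p$ also denote diagonal matrices. For a complex symmetric $M$ and a function $t\ge0$, define

$$
w(M,t)=\exp\big[-\tfrac12(\phi,M\phi)-\tfrac18(t,\phi^4)\big],\qquad Z=\int w\,d\phi,\qquad\langle O\rangle=\frac1Z\int Ow\,d\phi,
$$

and $G_p=\langle\phi_p^2\rangle$. Up to a nonzero factor depending on $\kappa$ but not on $A$, (3) equals $Z(Q,4\gamma)$, where

$$
(\phi,Q\phi)=\kappa\|\partial\phi\|^2+(\phi,A\phi)+\sum_x(\phi_{x,1}^2+\phi_{x,nT}^2).
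$$

Given a set $J$ of points, let $B_s$ consist of independent Brownian motions of variance $ns$ on $J$, and let it vanish elsewhere. Gaussian integration gives, for complex $h$ supported in $J$,

$$
w(M+h,\,t+u1_J)=\mathbb E\big[\omega\,w(M+iB_u,t)\big],\qquad
\omega={\rm e}^{-i(h,B_u)/u+(h,h)/(2u)},\qquad\mathbb E|\omega|^2={\rm e}^{\|h\|^2/u}. \tag{5}
$$

By *the process on $J$* we mean $(M+W_s,\ t-s1_J)$, where

$$
dW_s=i\,dB_s+\tfrac12\,1_J\,G\,ds,\qquad W_0=0, \tag{6}
$$

and $G$ is evaluated at the current point. In Itô's formula for $w$, the second-order term cancels the change of $t$, so $dw=-\frac12w\,(dW,\phi^2)$. Consequently

$$
d(w/Z)=(w/Z)\big[-\tfrac12(dW,\phi^2-G)+\tfrac14(1_JG,\phi^2-G)\,ds\big]=-\tfrac i2\,(w/Z)\,(dB,\phi^2-G).
$$

Thus expectations are local martingales as long as $Z\ne0$. Equation (6) is a complex version of Eldan's stochastic localization [11] for the Hubbard–Stratonovich field, in the spirit of the complex Langevin method [12].

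We first record what it gives when the quadratic form has positive real part.

**Lemma 1.** *If ${\rm Re}\,M>0$, then $Z(M,t)\ne0$. There is a random diagonal $W$, with ${\rm Re}\,W\ge0$ and $W_p=0$ wherever $t_p=0$, such that*

$$
\langle O\rangle_{M,t}=\mathbb E\,\langle O\rangle_{M+W,\,0}
$$

*for every polynomial $O$ and every $O=\exp[-\frac12(\phi,M'\phi)]$ with ${\rm Re}\,M'\ge0$.*

*Proof.* Fix $\delta>0$ and work on $\mathcal T=\{{\rm Re}\,M\ge\delta\}$. In this proof, constants may depend on $\delta$ and on the lattice. At $t=0$, each listed expectation is bounded on $\mathcal T$. For polynomials this follows from $\|M^{-1}\|\le1/\delta$. For exponentials it follows from $\langle O\rangle^2=\det(1-(M+M')^{-1}M')$. Also ${\rm Re}\,M^{-1}\ge0$.

Suppose the lemma holds on $\mathcal T$ for some $t$. Then ${\rm Re}\,G\ge0$ and $|G|\le C$ there, with $C$ independent of $t$. Hence

$$
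|Z(M+iB,t)/Z(M,t)-1|\le{\rm e}^{C\|B\|}-1 .
$$

By (5) with $h=0$, there is $s_*>0$, independent of $t$, such that $|Z(M,t+s1_J)/Z(M,t)-1|\le\frac12$ for $s\le s_*$. The same formula shows that each listed expectation remains bounded on $\mathcal T$. In particular, $G$ and its derivatives in $M$ are bounded.

Let $k(s)$ be the supremum of the negative part $({\rm Re}\,G_p(M,t+s1_J))_-$ over $p$ and $M\in\mathcal T$. Run (6) from $(M,t+s1_J)$ for time $s$, with the extra drift $\frac121_J({\rm Re}\,G)_-$. This process stays in $\mathcal T$ and ends at a point where ${\rm Re}\,G\ge0$. Itô's formula for $G$ gives $k(s)\le C\int_0^sk$, so $k=0$.

The extra drift therefore vanishes, and the expectations are bounded martingales. This proves the lemma at $t+s1_J$. Finitely many such steps reach any $t$. ∎

If ${\rm Re}\,N>0$ and $\psi=N^{-1}f$, then

$$
(\bar\psi,({\rm Re}\,N)\psi)={\rm Re}\,(\bar\psi,f). \tag{7}
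$$

With Lemma 1, this has three consequences for ${\rm Re}\,M>0$.

- The form $q(v)={\rm Re}\langle(v,\phi)^2\rangle$ is nonnegative on real $v$.
- If ${\rm Re}\,M\ge\theta1_J$ and $v$ is supported in $J$, then $q(v)\le\|v\|^2/\theta$.
- For real $D\ge0$ and $s\ge0$,

$$
|Z(M+sD,t)|\ \text{ is nonincreasing in }s,\qquad \arg Z(M-isD,t)\ \text{ is nondecreasing in }s. \tag{8}
$$

The next bound does not deteriorate as ${\rm Re}\,M\to0$. It plays the role of Wegner's estimate for random operators [13].

**Lemma 2.** *Let ${\rm Re}\,M>0$, and let $t\ge\gamma$ on a set $J$ of $n$ points. Then $q(v)\le6\gamma^{-1/2}\|v\|^2$ for real $v$ supported in $J$.*

*Proof.* Run the process on $J$ for time $\gamma$, and put $Y_s={\rm Re}\,W_s=\frac12\int_0^s1_J\,{\rm Re}\,G$. Split $v$ into its parts on $\{Y_s\ge\theta\}$ and $\{Y_s<\theta\}$. Bounding the form on the second set by its trace, we get

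$$
q_s(v)\le2\|v\|^2\big[\theta^{-1}+(1_{J\cap\{Y_s<\theta\}},{\rm Re}\,G)\big].
$$

The integral over $s$ of the last pairing is at most $2\theta$. Since $q_s(v)$ is a martingale, $\gamma q(v)\le(2\gamma/\theta+4\theta)\|v\|^2$. Take $\theta=\sqrt\gamma$. ∎

### 2.3. Estimates for one block

Divide each time line into $T$ *blocks* of $n$ consecutive points. On a block let $K=1+\partial^*\partial$, using only the links inside the block. Its eigenvalues are at least $1+4k^2$ for $k=0,\dots,n-1$, and its normalized eigenfunctions are bounded by $\sqrt2$. Define

$$
\|u\|_s=\|K^{s/2}u\|,\qquad\|V\|_*=\|K^{-1/3}VK^{-1/3}\|_{\rm HS}.
$$

Because ${\rm tr}\,K^{-2/3}\le C$, expansion in the eigenfunctions and Hölder's inequality give, uniformly in $n$,

$$
|(u,Vv)|\le\|V\|_*\|u\|_{2/3}\|v\|_{2/3},\qquad
\|K^{-1/2}VK^{-1/2}\|_{\rm tr}\le C\|V\|_*\le C'\|V\|,\qquad
\mathbb E\|B_s\|_*^2\le Cs. \tag{9}
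$$

As $B_s$ is Gaussian, we also have $\mathbb E\exp(\|B_s\|_*^2/(Cs))\le2$ for a suitable $C$.

Assume (4). A *system* assigns to each block a complex potential $V$ and a constant $t$. Its weight is $w(Q+2\varepsilon+V,t)$. We call a block

- *bare* if $(V,t)=(-2\varepsilon,4\gamma)$;
- *stable* if $\gamma\le t\le4\gamma$ and $D_V:=10\varepsilon\,\partial^*\partial+{\rm Re}\,V\ge0$ on the block.

The Proposition concerns the system in which every block is bare. By (4),

$$
{\rm Re}(Q+2\varepsilon+V)\ge\varepsilon+\textstyle\bigoplus D_V ,
$$

so Lemma 1 applies when every block is stable. No bound is imposed on ${\rm Im}\,V$ in a stable block.

In this subsection we fix a block $b$ and let all other blocks be stable. We write $Z(V,t)$ and $G(V,t)$ as functions of the data on $b$, with $G$ restricted to $b$. The letters $S,S'$ denote real potentials on $b$. Constants do not depend on $\Lambda,T,n,\varepsilon,\kappa,A$ or the other blocks.

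**Lemma 3.** *There are $C,r>0$ and $c_0\in(0,1)$, depending only on $d$, with the following property. If $\gamma$ is small enough, there is a number $Z_*>0$, independent of the data on $b$, such that for $0\le t\le4\gamma$*

$$
|Z(1+iS,t)|\le C\exp(C\|S\|_*^{3/2})\,Z_* . \tag{10}
$$

*If $\|S\|_*\le3r$, then also*

$$
|Z(1+iS,t)|\ge(1-c_0/10)Z_*,\qquad|Z(2+iS,t)|\le(1-c_0/2)Z_* . \tag{11}
$$

*Proof.* **(a) Damping the neighbours.** Let $F$ equal $m^2K^{-1}$ on each of the at most $2d$ spatial neighbours of $b$, and zero elsewhere. Let $Z^F$ be the integral with $F$ added to the quadratic form. Apply Lemma 2 to the eigenvectors of $F$ while $F$ is switched on. For ${\rm Re}\,V\ge0$ this gives

$$
1\le|Z(V,t)/Z^F(V,t)|\le\exp(3\gamma^{-1/2}{\rm tr}\,F)\le\exp(CR^2\gamma^{5/6}). \tag{12}
$$

Set $Z_*=|Z^F(1,0)|$.

**(b) A resolvent bound.** Let $1\le y\le2$. By Lemma 1, expectations for $Z^F(y,0)$ are averages of Gaussian expectations. Their matrices $N$ have potential $y$ on $b$ and satisfy ${\rm Re}\,N\ge1_b+F$. Fix such an $N$ and put $\mathcal R_S=1_b(N+iS)^{-1}1_b$.

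For $f$ supported in $b$, let $\psi=(N+iS)^{-1}f$. Norms of $\psi$ below refer to its restriction to $b$. By (7),

$$
X^2:=\|\psi\|^2+(\bar\psi,F\psi)\le{\rm Re}(\bar\psi,f)\le\|\psi\|_1\|f\|_{-1}.
$$

On $b$ write $\psi=\ell+u$, where $\ell$ is affine and $u$ vanishes at both end points. Pair the equation for $\psi$ with $\bar u$. The kinetic term gives $\kappa\|\partial u\|^2$. The neighbours contribute at most $C\|u\|_1X$, by the choice of $F$. Since $\|u\|_1\le C\|\partial u\|$ and $\|\ell\|_1\le C\|\ell\|\le C(X+\|u\|)$, we obtain

$$
\|\psi\|_1\le C\big(\|f\|_{-1}+X+\|S\|_*\|\psi\|_1^{2/3}X^{1/3}\big).
$$

Young's inequality gives $\|\psi\|_1\le C\|f\|_{-1}+C(1+\|S\|_*)^3X$. With the bound on $X$, this yields

$$
\|K^{1/2}\mathcal R_SK^{1/2}\|\le C(1+\|S\|_*)^6. \tag{13}
$$

**(c) Dependence on $y$.** Take $S=0$, and let $f$ be a fixed real smooth bump in the interior of $b$, sampled on the grid. Then

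$$
\|f\|^2=(Nf,\psi)\le CX\le C\,[{\rm Re}(f,\mathcal R_0f)]^{1/2}.
$$

Since ${\rm Re}\,\mathcal R_0\ge0$, it follows that ${\rm Re\,tr}\,\mathcal R_0\ge c>0$. Average over $N$ and integrate $\partial_y\log|Z^F(y,0)|$ from $1$ to $2$. This gives $|Z^F(2,0)|\le(1-c_0)Z_*$.

**(d) Dependence on $S$.** The Gaussian expectation of $\exp[-\frac i2(S,\phi^2)]$ is $\prod_j(1+\xi_j)^{-1/2}$, where $\xi_j$ are the eigenvalues of $i\mathcal R_0S$. The resolvent identity gives $(1+i\mathcal R_0S)^{-1}=1-i\mathcal R_SS$. After conjugation by $K^{1/2}$, (9) and (13) imply

$$
\sum_j|\xi_j|\le C\|S\|_*,\qquad|1+\xi_j|\ge c(1+\|S\|_*)^{-7}.
$$

Treating $|\xi_j|\le\frac12$ and $|\xi_j|>\frac12$ separately, we bound the product by $\exp[C\|S\|_*\log(2+\|S\|_*)]$. For small $S$ it is $1+O(\|S\|_*)$. Averaging over $N$, we find

$$
|Z^F(y+iS,0)/Z^F(y,0)-1|\le\Phi(\|S\|_*),\qquad\Phi(u)=Cu\,{\rm e}^{Cu^{3/2}}.
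$$

By (5), $Z^F(y+iS,t)=\mathbb E\,Z^F(y+iS+iB_t,0)$. Choose $r$ and $\gamma$ so small that $\mathbb E\,\Phi(3r+\|B_t\|_*)\le c_0/10$ for $t\le4\gamma$, and that the right side of (12) is at most $1+c_0/10$. Then (10) and (11) follow. ∎

From now on $\gamma$ is fixed, and constants may depend on it. Part (iii) of the next lemma is the damping mentioned in the introduction.

**Lemma 4.** *There are $C,\rho,c_1>0$ such that the following hold for $\|S\|_*\le3r$ and $2\gamma\le t\le4\gamma$.*

*(i) For all real $S'$, complex $h$ and $\gamma\le t'\le4\gamma$,*

$$
|Z(1+iS'+h,t')|\le C\exp\big(C\|h\|^2+C\|S'\|_*^{3/2}\big)\,|Z(iS,t)|.
$$

*(ii) For $\|h\|\le\rho$,*

$$
|Z(iS+h,t)|\ge\tfrac12|Z(iS,t)|,\qquad\|G(iS+h,t)\|\le C,\qquad\|G(iS+h,t)-G(iS,t)\|\le C\|h\|.
$$

*(iii) If $\|S\|_*\le r$ and $t\ge3\gamma$, then $(1,{\rm Re}\,G(iS,t))\ge c_1$.*

*Proof.* Use (5) with $u=\gamma$, then (10) and the Cauchy–Schwarz inequality. This proves (i) with $Z_*$ in place of $|Z(iS,t)|$.

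Consider all the entire functions $z(y)=Z(y+iS,t)/Z_*$ obtained by varying $S$, $t$, the other blocks and $\Lambda,T,n,\varepsilon,\kappa,A$. They obey

$$
|z(y)|\le C\exp\big(C|{\rm Re}\,y|^2+C|{\rm Im}\,y|^{3/2}\big). \tag{14}
$$

Their closure $\mathcal F$ under locally uniform convergence is therefore compact.

Every $z\in\mathcal F$ has $|z(1)|>|z(2)|$ by (11). By Lemma 1 and Hurwitz's theorem, $z$ has no zero with ${\rm Re}\,y>0$. By (8), $|z|$ is nonincreasing in ${\rm Re}\,y\ge0$, so there is no zero on the imaginary axis either. Compactness now gives $|z(0)|\ge c$, which proves (i). Part (ii) follows from (i) alone, by Cauchy's estimates in $h$.

For (iii), put $\mu=-2z'/z$. For the original functions, $\mu(y)=(1,G(y+iS,t))$. Hence ${\rm Re}\,\mu\ge0$ on the closed right half-plane for all $z\in\mathcal F$.

We claim that ${\rm Re}\,\mu$ cannot vanish on an interval of the imaginary axis. If it did, it would vanish on the whole axis by analyticity. A nonnegative harmonic function on the half-plane with zero boundary values is a multiple of ${\rm Re}\,y$. We would thus have

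$$
z(y)=z(0)\exp(-\alpha y^2/4-i\beta y/2),\qquad\alpha\ge0,\quad\beta\in\mathbb R.
$$

The growth bound (14) forces $\alpha=0$. Then $|z(1)|=|z(2)|$, a contradiction.

Fix a constant $\delta>0$ with $\|\delta1_b\|_*\le r$. By the claim and compactness, $\int_{-\delta/2}^{\delta/2}{\rm Re}\,\mu(ix)\,dx$ has a positive lower bound on $\mathcal F$, and the integrand is uniformly bounded. So there is $c>0$ such that, for each $z\in\mathcal F$,

$$
{\rm Re}\,\mu(ix)\ge2c\quad\text{on a subset of }[-\delta/2,\delta/2]\text{ of measure at least }c. \tag{15}
$$

Now run the process on $b$ from $(iS,t)$ for a small fixed time $s'\le\gamma$. Write $B_s=B_s^\perp+x_s1_b$, where $x_s=(1,B_s)$ is a standard Brownian motion independent of $B^\perp$. Consider the event that

- $\|B_s^\perp\|_*\le r$ and $|x_s|\le\delta$ for all $s\le s'$;
- $x_{s'}$ lies in the set (15) belonging to $(S+B_{s'}^\perp,\ t-s')$.

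Its probability has a uniform positive lower bound. Indeed, Doob's inequality controls $B^\perp$, and the density at time $s'$ of Brownian motion killed at $\pm\delta$ is bounded below on $[-\delta/2,\delta/2]$.

On this event, (ii) bounds the norm of the accumulated drift by $Cs'<\rho$. The final value of $(1,{\rm Re}\,G)$ is then at least $2c-Cs'\ge c$. Since $(1,{\rm Re}\,G)$ is a nonnegative martingale, (iii) follows. ∎

### 2.4. Absence of zeros beyond the cut

We now prove the Proposition. Consider a system in which each block is bare or stable. A *completion* replaces every bare block by an arbitrary stable one. Call a continuous observable $O$ *tame* if, for some finite $C_O$,

$$
|O|\le C_O\exp\Big[C_O\|\phi\|^2+\tfrac18\sum_{b\ \rm stable}(t_b-\gamma)(1_b,\phi^4)\Big].
$$

**Claim.** *For small enough $\varepsilon$, every such system has $Z\ne0$. If $O$ is tame and ${\rm Re}\langle O\rangle\ge0$ in every completion, then ${\rm Re}\langle O\rangle\ge0$ in the system itself.*

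Applied to affine functions of $O$, the Claim says that $\langle O\rangle$ lies in the closed convex hull of its values in the completions. This formulation is modelled on the convex-hull lemma of Ruscheweyh and Sheil-Small [14]. It ensures that no error accumulates from block to block.

We argue by induction on the number of bare blocks. If there are none, Lemma 1 applies. Otherwise fix a bare block $b$ and an observable $O$ as in the Claim. Write $Z(V,t)$, $G(V,t)$ and $P(V,t)=\langle O\rangle$ for the system with data $(V,t)$ on $b$.

**(a) Use of the induction hypothesis.** For stable $(V,t)$ we have $Z\ne0$, ${\rm Re}\,G\ge0$ and ${\rm Re}\,P\ge0$.

Parts (i) and (iii) of Lemma 4 also hold, with the same constants. Each of them says that a tame observable of the system with data $(iS,t)$ on $b$ has its expectation in a fixed closed convex set. In (i), the observable is the ratio of the two weights. Part (ii) again follows from (i). In particular, $Z(-2\varepsilon,4\gamma)\ne0$ if $2\varepsilon\le\rho$.

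It remains to show that ${\rm Re}\,P(-2\varepsilon,4\gamma)\ge0$.

**(b) A Harnack inequality.** Suppose $D_V,D_{V'}\ge\varepsilon K$ and $\gamma\le t\le4\gamma$. Put $y=8\|V-V'\|_*^3/\varepsilon^2$, so that

$$
\varepsilon K+y\ge(\varepsilon K)^{2/3}y^{1/3}=2\|V-V'\|_*K^{2/3}.
$$

By (9), the potentials $V+y+\zeta(V'-V)$ are stable for $|\zeta|<2$. The potentials $V+\zeta$ and $V'+\zeta$ are stable for ${\rm Re}\,\zeta>-\varepsilon$. On each of these families, $P$ is holomorphic with nonnegative real part.

Apply the Schwarz–Pick lemma along $V\to V+y\to V'+y\to V'$. The hyperbolic distance between $P(V,t)$ and $P(V',t)$ in the right half-plane is at most $\log3+2\log(1+y/\varepsilon)$. Therefore

$$
|P(V,t)-P(V',t)|\le C\varepsilon^{-6}(1+\|V-V'\|_*)^6\,{\rm Re}\,P(V',t). \tag{16}
$$

If ${\rm Re}\,P$ vanishes somewhere on the three families, then $P$ is constant on them and (16) still holds.

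**(c) The process stabilizes the block.** Run the process on $b$ from $(-2\varepsilon,4\gamma)$, and write its potential as $V_s=iB_s+h_s$. Stop it at

$$
\tau=\min\big(s_1,\ \inf\{s:\|B_s\|_*=r\}\big).
$$

Here $s_1\le\gamma$ is a small constant independent of $\varepsilon$. We choose it so that $\mathbb P(\tau=s_1)\ge\frac12$, and so that Lemma 4(ii) gives $\|h_s\|\le2\varepsilon+Cs<\rho$ up to time $\tau$ when $\varepsilon$ is small. The stopped process stays in a compact set on which $Z\ne0$. Hence

$$
P(-2\varepsilon,4\gamma)=\mathbb E\,P_\tau,\qquad P_\tau=P(V_\tau,4\gamma-\tau). \tag{17}
$$

Let $s_0=16\varepsilon/c_1$, and take $\varepsilon$ so small that $s_0\le s_1/2$. On $\{\tau\ge s_0\}$ put

$$
Y=\tfrac12\int_0^{s_0}{\rm Re}\,G(iB_s,4\gamma-s)\,ds .
$$

Then $Y\ge0$. Lemma 4 gives $(1,Y)\ge8\varepsilon$ and $\|{\rm Re}\,V_{s_0}+2\varepsilon-Y\|\le C\varepsilon^2$.

For a field on $b$ and any $p,p'\in b$, we have $\phi_{p'}^2\le2\phi_p^2+2\|\partial\phi\|^2$. Average this uniformly in $p'$ and with weight $Y$ in $p$. The result is the form inequality $Y\ge4\varepsilon-8\varepsilon\,\partial^*\partial$. Thus

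$$
D_{V_{s_0}}\ge(2\varepsilon-C\varepsilon^2)K\ge\varepsilon K .
$$

While the block is stable, ${\rm Re}\,G\ge0$, so ${\rm Re}\,V_s$ does not decrease. This inequality therefore persists until $\tau$.

**(d) Comparison of the outcomes.** Put $t_*=4\gamma-s_1$ and $P_*=P(1,t_*)$, so that ${\rm Re}\,P_*\ge0$. There are three cases.

If $\tau=s_1$, then (16) gives ${\rm Re}\,P_\tau\ge c\varepsilon^6\,{\rm Re}\,P_*$.

If $s_0\le\tau<s_1$, the block is stable and ${\rm Re}\,P_\tau\ge0$.

The case $\tau<s_0$ has probability at most $C\varepsilon^{13}$, by Doob's inequality for the 26th moment. In this case apply (5) with $u=s_1-\tau\ge s_1/2$, with $h=h_\tau-1$, and with an independent Brownian motion $B'$. Writing $V'=1+iB_\tau+iB'_u$, we get

$$
Z(V_\tau,4\gamma-\tau)\,(P_\tau-P_*)=\mathbb E'\big[\omega\,Z(V',t_*)\,(P(V',t_*)-P_*)\big].
$$

By Lemma 4(i) and (ii),

$$
|Z(V',t_*)|\le C\exp(C\|B'_u\|_*^{3/2})\,|Z(V_\tau,4\gamma-\tau)|.
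$$

The last factor in the expectation is bounded by (16). The Cauchy–Schwarz inequality then gives $|P_\tau-P_*|\le C\varepsilon^{-6}\,{\rm Re}\,P_*$.

Inserting the three cases in (17), we conclude that

$$
{\rm Re}\,P(-2\varepsilon,4\gamma)\ge\big(\tfrac c2\varepsilon^6-C\varepsilon^7\big)\,{\rm Re}\,P_*\ge0
$$

for small $\varepsilon$. No constant depends on the system or on the induction step. This proves the Claim and the Proposition. ∎

### 2.5. Analytic continuation to $g<0$: false-vacuum decay rate

*Proof of Theorem 1.* Write $\nu=\gamma/2$. For $\kappa>0$ and real $A$, Trotter's formula, positivity of the ground state and rescaling give

$$
\mathcal E(\kappa,A):=-\lim_{T\to\infty}\lim_{n\to\infty}\frac{\log\mathcal Z(\kappa,A)}T=\nu^{1/3}\kappa^{-2/3}E(\nu^{-2/3}\kappa^{1/3}A). \tag{18}
$$

By Lemma 1 and the Proposition, $\mathcal Z$ has no zeros on the union of $\{{\rm Re}\,\kappa>0,\ {\rm Re}\,A>0\}$ and the set (4). These are two overlapping convex open sets, so $\log\mathcal Z$ is holomorphic on their union.

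The kinetic factors in (3) are contractions, and ${\rm Re}\,U\ge-C|\Lambda|$. Hence $|\mathcal Z|\le{\rm e}^{CT|\Lambda|}$. Holomorphic functions with real parts bounded on one side form a normal family. By Vitali's theorem, both limits in (18) exist on the union. They define a holomorphic function with ${\rm Re}\,\mathcal E\ge-C|\Lambda|$.

For real $A>0$, (18) and analyticity in $\kappa$ give

$$
E(A)=\nu^{-1/3}\kappa^{2/3}\,\mathcal E(\kappa,\nu^{2/3}\kappa^{-1/3}A)\qquad\text{for all }{\rm Re}\,\kappa>0 .
$$

At fixed $\kappa$, this formula continues $E$ to the convex set $\{{\rm Re}(\kappa^{-1/3}A)>0\}$. At $\kappa_0=11\varepsilon-i$, it also continues $E$ to the convex set

$$
\big\{\|\kappa_0^{-1/3}A\|<R,\quad{\rm Re}(\kappa_0^{-1/3}A)>-\varepsilon\nu^{-2/3}\big\}. \tag{19}
$$

Take these sets for all $\kappa$ and all $R$, together with their complex conjugates. Any two have a convex intersection containing all small real $A>0$. The continuations therefore agree on overlaps.

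Let $A={\rm e}^{-2\pi i/3}A_0$, with $A_0$ real and $\|A_0\|<R$. Then

$$
\|{\rm Re}(\kappa_0^{-1/3}A)\|\le R\sin\big(\tfrac13\arctan11\varepsilon\big)\le4\varepsilon R<\varepsilon\nu^{-2/3},
$$

because $m<1/4$. So $A$ belongs to (19).

Let $\mathcal D$ consist of those $\lambda$ for which the scalar $(1+4d)\lambda$ satisfies the inequalities defining one of these sets. It is open and star-shaped. The sets of the first kind cover $|\arg\lambda|<2\pi/3$. The sets (19) and their conjugates cover the origin and both boundary rays.

Since $1\le A_L^\#\le1+4d$, every $e_L^\#$ is holomorphic on $\mathcal D$. On each convex piece of $\mathcal D$ we have ${\rm Re}(\kappa^{-2/3}e_L^\#)\ge-C$, with the corresponding $\kappa$. The sequence converges on an interval of the positive axis in that piece. Vitali's theorem completes the proof. ∎

The continued $E(A)$ remains an eigenvalue of $H(A)$. Indeed, $(\frac12\phi\cdot A\phi-z)H(0)^{-1}$ belongs to a Schatten class. The associated regularized determinant is entire in $(A,z)$, and it vanishes at $z=E(A)$ for real $A$, hence identically. Thus $L^d\Gamma_L^\#$ is the imaginary part of a resonance of (1) at coupling $-g$, in the sense of complex dilation.

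We next show that the decay rate obeys the Dirichlet–Neumann bracketing familiar from spectral theory.

**Theorem 2.** *For every $g>0$ and $L\ge1$,*

$$
\Gamma_L^{\rm D}(g)\le\Gamma(g)\le\Gamma_L^{\rm N}(g),
$$

*and both bounds tend to $\Gamma(g)$ as $L\to\infty$. The function $g^{-1/3}\Gamma(g)$ is positive and strictly increasing.*

*Proof.* For real $A$, put $\sigma(A)={\rm Im}[{\rm e}^{i\pi/3}E({\rm e}^{-2\pi i/3}A)]$. By (8), ${\rm Im}\,\mathcal E(\delta-i,\ \delta-i\nu^{2/3}A)$ is nonincreasing in $A$ for each $\delta>0$. As $\delta\to0$ it tends to $\nu^{1/3}\sigma(A)$, by (18) and the analyticity just proved. Hence

$$
A\le A'\quad\Longrightarrow\quad\sigma(A)\ge\sigma(A').
$$

Moreover, $\sigma$ is additive on direct sums, and $\Gamma_L^\#(g)=g^{1/3}L^{-d}\sigma(g^{-2/3}A_L^\#)$.

Divide a torus of side $kL$ into cubes of side $L$. Since $0\le(\phi_x-\phi_y)^2\le2\phi_x^2+2\phi_y^2$,

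$$
\textstyle\bigoplus A_L^{\rm N}\le A_{kL}^{\rm P}\le\bigoplus A_L^{\rm D}.
$$

Letting $k\to\infty$ proves the bounds, and Theorem 1 gives their convergence. Monotonicity of $\sigma$ also shows that $g^{-1/3}\Gamma(g)$ is nondecreasing.

For $L=1$ the bounds read

$$
(1+4d)^{1/2}\,\Gamma_{\rm osc}\big(g/(1+4d)^{3/2}\big)\le\Gamma(g)\le\Gamma_{\rm osc}(g), \tag{20}
$$

where $\Gamma_{\rm osc}$ is the rate for the single oscillator $\frac12\pi^2+\frac12\phi^2-g\phi^4$. The Bender–Wu formula [4, 5] states that $\Gamma_{\rm osc}(g)\sim\sqrt{2/(\pi g)}\,{\rm e}^{-1/(3g)}$ as $g\to0$. So $g^{-1/3}\Gamma(g)$ is positive for small $g$, and hence for all $g$. It is analytic, monotone and tends to zero as $g\to0$, so it is strictly increasing. ∎

### 2.6. Resummation and its convergence

Theorem 1 shows that the linked-cluster coefficients $a_k$ are the Taylor coefficients of $e_{\rm g}$. For $\eta>0$, define their Euler transform by

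$$
b_0=a_0,\qquad b_j=\sum_{k=1}^j\binom{j-1}{k-1}\big(\eta\,{\rm e}^{-i\pi/6}\big)^ka_k ,
$$

and put

$$
\Gamma^{(N)}(g)=g^{1/3}\,{\rm Im}\bigg[{\rm e}^{i\pi/3}\sum_{j=0}^N\frac{b_j}{(1+i\eta g^{2/3})^j}\bigg]. \tag{21}
$$

This approximant uses only $a_0,\dots,a_N$.

**Theorem 3.** *For every $g_0>0$ there is $\eta_0>0$ with the following property. For each $\eta\in(0,\eta_0]$ there are $C$ and $\theta<1$ such that, for all $g\ge g_0$, $N\ge0$ and $L\ge3$,*

$$
|\Gamma(g)-\Gamma^{(N)}(g)|\le Cg^{1/3}\theta^N,\qquad|\Gamma(g)-\Gamma_L^{\rm P}(g)|\le Cg^{1/3}\theta^L .
$$

*Proof.* Put $\zeta={\rm e}^{i\pi/6}\lambda$ and $v=\zeta/(\zeta+\eta)$. Then $\sum_jb_jv^j$ is the Taylor series of $e_{\rm g}$ in $v$. Let $l=2g_0^{-2/3}$ and $v_0=l/\sqrt{l^2+\eta^2}$. The disc $|v|\le v_0$ is described by

$$
|\zeta|^2\le l^2\,(1+2\,{\rm Re}\,\zeta/\eta).
$$

Its part with ${\rm Re}\,\zeta\ge0$ lies in the closed sector of Theorem 1. The rest lies within distance $\eta/2$ of the segment $\zeta\in[-il,il]$, which corresponds to a compact subset of $\mathcal D$. So the whole closed disc lies in $\mathcal D$ when $\eta$ is small.

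The point $\lambda={\rm e}^{-2\pi i/3}g^{-2/3}$ has $v=(1+i\eta g^{2/3})^{-1}$. For $g\ge g_0$ it satisfies $|v|\le\theta v_0$, with some $\theta<1$. Cauchy's estimate gives the first bound.

By the linked-cluster theorem, $e_L^{\rm P}-e_{\rm g}=O(\lambda^L)$, since a cluster needs $L$ bonds to wind around the torus. By Theorem 1, this difference is bounded on the disc uniformly in $L$. Schwarz's lemma gives the second bound. ∎

There is also a formula with no parameter to choose. Since $\mathcal D$ is star-shaped, Mittag-Leffler's summation theorem [15] gives, for every $g>0$,

$$
\Gamma(g)=\lim_{\delta\downarrow0}\ \sum_{k\ge0}\frac{a_k}{(\delta k)!}\,g^{(1-2k)/3}\sin\frac{(1-2k)\pi}3 .
$$

## 3. Summary and discussions

We have shown that the strong-coupling series determines the false-vacuum decay rate of the lattice φ⁴ model at every coupling and in every dimension. The numerical analysis of [6] reached $1/g\approx3$ for the chain. The resummation (21) converges geometrically on any range $g\ge g_0$, provided $\eta$ is small enough. Because $\Gamma$ is real analytic, the change from instanton to sliding behaviour found in [6] near $g=1$ is a smooth crossover. Theorem 2 gives an independent way to enclose the rate. In particular, by (20), the rate per site never exceeds that of an uncoupled oscillator with the same $g$.

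Some questions remain open. Lemma 4 uses compactness, so $\eta_0$ and $\theta$ are not explicit, and we obtain no numerical error bar for the eleven-term Aitken estimate. The bounds (20) show that $\Gamma$ is exponentially small in $1/g$, but they do not give the exact instanton action or prefactor. They therefore do not decide whether the rate is enhanced relative to the instanton formula. Finally, our estimates are not uniform in the spatial lattice spacing, so they do not cover the continuum extrapolation of [7].
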